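\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dg}[1]{\langle #1\rangle}

\begin{document}

\title[Multimonoidal monads in bicategories]{Eilenberg--Moore objects of multimonoidal monads in symmetric monoidal bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

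\begin{abstract}
B\"ohm's lifting of a $(p+q)$-oidal structure to the Eilenberg--Moore object of a $(p,q)$-oidal monad is extended from symmetric strict monoidal 2-categories to all symmetric monoidal bicategories. The Eilenberg--Moore construction need not be monoidal, and no coequalizer has to be preserved by all 1-cells. A $(p,q)$-oidal monad is shown to lift if and only if its restrictions to at most three of its $p$ monoidal structures do, and three cannot be replaced by two. If Linton's tensor products exist and certain epimorphisms are preserved, then the monad lifts via these products precisely when the associators and the interchange 2-cells descend to them. For $p=1$ and a base category with a terminal object, all of these conditions are necessary.
\end{abstract}

\maketitle

\section*{Introduction}

A monad $t$ on a monoidal category $A$ can hand the monoidal structure on to its Eilenberg--Moore category $A^t$ in two ways. If $t$ is \emph{opmonoidal}, then the product of two algebras is computed in $A$, and no hypothesis is needed \cite{Moerdijk,McCrudden}. If $t$ is \emph{monoidal}, then the product of two algebras should classify bilinear morphisms, as for modules over a commutative ring. It is given by a coequalizer going back to Linton \cite{Linton}; see also \cite{Kock,Guitart,Seal}. This coequalizer need not exist, and when it does, the product need not be associative. The smash product of pointed topological spaces is a familiar example \cite[Section 1.7]{MS}.

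In the language of Street's formal theory of monads \cite{Street}, both constructions aim at an Eilenberg--Moore object in a 2-category of monoidal categories. The question therefore makes sense for pseudomonoids in other monoidal bicategories. For the opmonoidal case we refer to \cite{CLS,Zawadowski}.

Aguiar, Haim and L\'opez Franco \cite{AHLF} considered categories with $p+q$ compatible monoidal structures, and monads which are monoidal for the first $p$ of them and opmonoidal for the others. Their Theorem 9.1 lifts all structures to $A^t$, provided that $A$ has reflexive coequalizers and these are preserved by $t$ and by the first $p$ products. B\"ohm \cite{Bohm} developed the formal theory of such \emph{$(p,q)$-oidal monads} in a 2-category $\M$. Her Theorem 8.1 provides a symmetric monoidal double functor which takes them to $(p+q)$-oidal Eilenberg--Moore objects. By her Remark 8.3, these are Eilenberg--Moore objects in the 2-category $\M_{pq}$ of $(p+q)$-oidal objects. She makes three assumptions.
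\begin{enumerate}
\item[(i)] $\M$ is a symmetric \emph{strict} monoidal 2-category.
\item[(ii)] $\M$ admits a \emph{monoidal} Eilenberg--Moore construction, so that $A^t\otimes B^s=(A\otimes B)^{t\otimes s}$.
\item[(iii)] Linton's coequalizer exists for \emph{every} monad opmorphism, and it is preserved by composition on either side with \emph{every} 1-cell.
\end{enumerate}
The removal of (i) is left open in the introduction of \cite{Bohm}. Assumption (ii) fails for linear categories. Assumption (iii) fails in $\Cat$, which is why \cite{Bohm} recovers the theorem of \cite{AHLF} only when all $p+q$ products preserve reflexive coequalizers. Related work treats monoidal monads on $\infty$-categories \cite{Heine}, monads on 2-rigs \cite[Theorem 3.4.2]{AFG}, and monoidal structures on bicategories of pseudomonoids \cite{Stenzel}.

The aim of this paper is to remove all three assumptions and to find out what the lifting really depends on. Let $(A,t)$ be a $(p,q)$-oidal monad in any symmetric monoidal bicategory, and assume that $A^t$ exists. We say that $(A,t)$ \emph{lifts} if $A^t$ underlies an Eilenberg--Moore object in $\M_{pq}$, compatibly with forgetting structures (Definition \ref{def:lifts}). Our main result is Theorem \ref{thm:main}. Its first part has no further hypothesis: $(A,t)$ lifts if and only if its restrictions to at most three of the $p$ monoidal structures lift. Its second part assumes that Linton's tensor products exist for the first $p$ products and that they preserve certain epimorphisms. Then $(A,t)$ lifts via these products if and only if the associators and the binary interchange 2-cells descend. The lifting theorems of \cite{AHLF} and \cite{Bohm} both follow, and so does a version for enriched categories.

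We do not proceed through a double functor defined on all monads, because such a functor forces (iii); see Remark \ref{rem:double}. Instead we study one monad at a time, by means of multilinear 2-cells as in \cite{Kock,Seal,AHLF}. The 2-cells which have to be constructed or compared always start at composites of a special shape (Section \ref{sec:2cat}), so only these composites need any exactness. Moreover, only 1-cells with a single output occur, and these can be made to compose strictly in any symmetric monoidal bicategory (Section \ref{sec:bicat}).

One might hope that a monad lifts as soon as each of its monoidal structures does, or at least each pair of them. In Section \ref{sec:sharp} both statements are disproved, already in $\Cat$. There we also show that for $p=1$, on a category with a terminal object, all conditions of our criterion are necessary. For $p\geq 2$ we prove that the condition on epimorphisms cannot be omitted, but we do not claim that it is necessary.

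\section{Multimonoidal structures in 2-categories}\label{sec:2cat}

In this section and in Sections \ref{sec:q}--\ref{sec:p}, $\M$ is a symmetric strict monoidal 2-category in the sense of \cite{Bohm}, with product $\otimes$ and unit $I$. Horizontal composition is written as juxtaposition and vertical composition as a dot. If $w$ is a cell with domain $A^k=A\otimes\dots\otimes A$ and $x_1,\dots,x_k$ are cells with codomain $A$, we write $w(x_1,\dots,x_k)$ or $w(\vec x)$ for $w(x_1\otimes\dots\otimes x_k)$. We abbreviate $w(x,\dots,x)$ to $w\dg x$.

By \cite[Example 1.10]{Bohm}, pseudomonoids, monoidal 1-cells and monoidal 2-cells in $\M$ form a symmetric strict monoidal 2-category $\M_{10}$. Its monoidal product is computed componentwise, and its symmetry has identity structure 2-cells. The opmonoidal variant is $\M_{01}$. Applying the first construction $p$ times and then the second one $q$ times gives $\M_{pq}$. Its objects are the \emph{$(p+q)$-oidal objects}, and its monads are the \emph{$(p,q)$-oidal monads}. We number the pseudomonoid structures in the order in which they are added.

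We need a description of $\M_{p0}$ by generators and relations.

\begin{definition}
A \emph{signature} consists of the following data.
\begin{itemize}
\item \emph{Operations}, each having an arity. They generate \emph{terms}, in which every variable occurs exactly once.
\item \emph{Constraints} $\theta:w\to w'$ between terms in the same variables. \emph{Derived constraints} are obtained from these and from identities by composing, applying operations, and substituting terms for variables.
\item \emph{Axioms}, which are equations between parallel derived constraints.
\end{itemize}
A \emph{model} is an object $A$ of $\M$ with a 1-cell $o:A^k\to A$ for each $k$-ary operation and a 2-cell for each constraint, satisfying the axioms. The symmetry of $\M$ is used to interpret terms whose variables are permuted.
\end{definition}

Let $h:X\to A$ be a 1-cell between models. A family of 2-cells $\chi_o:o\dg h\to ho$ extends to all terms: $\chi_w$ is the identity if $w$ is a variable, and
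\begin{equation}\label{eq:extend}
\chi_{o(w_1,\dots,w_k)}=\chi_o(w_1,\dots,w_k)\cdot o(\chi_{w_1},\dots,\chi_{w_k}).
\end{equation}
We call $\chi$ a \emph{lax structure}, and $(h,\chi)$ a \emph{lax morphism}, if
\begin{equation}\label{eq:lax}
h\theta\cdot\chi_w=\chi_{w'}\cdot\theta\dg h
\end{equation}
for each constraint $\theta:w\to w'$. A \emph{transformation} $(h,\chi)\to(h',\chi')$ is a 2-cell $\omega:h\to h'$ with $\omega o\cdot\chi_o=\chi'_o\cdot o\dg\omega$ for each operation $o$. By induction and the interchange law, this equation extends to all terms, and \eqref{eq:lax} extends to all derived constraints. The axioms are not used for this.

Consider binary operations $m_i$ and nullary operations $e_i$ for $1\le i\le p$. A term in them is \emph{ascending of height at most $r$} if, on every path from the root to a variable, there are at most $r$ operations and their indices weakly increase. For categories, the following description can be found in \cite[Chapter 7]{AM}.

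\begin{lemma}\label{lem:sig}
$\M_{p0}$ is the 2-category of models, lax morphisms and transformations for a signature $\Sigma_p$ with operations $m_i,e_i$. Its constraints are the associators and unitors $\alpha_i,\lambda_i,\varrho_i$, their inverses, and the interchanges
\[
\zeta_{o,o'}:o\dg{o'}\to o'\dg o\qquad(o\in\{m_i,e_i\},\ o'\in\{m_j,e_j\},\ i<j),
\]
in whose target the variables are transposed. Every axiom involves at most three indices. The sources of the constraints and of the axioms are ascending, of height at most two and three, respectively.
\end{lemma}

\begin{proof}
We use induction on $p$ and the equality $\M_{p0}=(\M_{p-1,0})_{10}$. A pseudomonoid in $\M_{p-1,0}$ is a model of $\Sigma_{p-1}$ with lax morphisms $m_p,e_p$ and invertible transformations $\alpha_p,\lambda_p,\varrho_p$. The structure 2-cells of $o'\in\{m_p,e_p\}$ are the new interchanges. The new axioms are the following.
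\begin{itemize}
\item Equation \eqref{eq:lax} for $o'$ and each constraint $w\to w'$ of $\Sigma_{p-1}$. Its source is $w\dg{o'}$.
\item The transformation condition for each new associator or unitor $v\to v'$ and each operation $o$ of $\Sigma_{p-1}$. Its source is $o\dg v$.
\item The pentagon, the triangle and the invertibility equations.
\end{itemize}
They all have the stated shape. A monoidal 1-cell in $\M_{p-1,0}$ is a lax morphism with further 2-cells $\chi_{m_p},\chi_{e_p}$. Their being transformations is \eqref{eq:lax} for the new interchanges. Their associativity and unitality is \eqref{eq:lax} for the remaining new constraints. The claim on 2-cells is immediate.
\end{proof}

For $S\subseteq\{1,\dots,p\}$, the part $\Sigma_S$ of $\Sigma_p$ involving only indices in $S$ is a copy of $\Sigma_{|S|}$. We write $\M_S$ for its 2-category of models and lax morphisms. There is a forgetful 2-functor $\M_{pq}\to\M_S$, and $\M_\emptyset=\M$.

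\section{Multimonoidal structures in bicategories}\label{sec:bicat}

By a theorem of Schommer-Pries \cite[Theorem 2.97]{SP}, every symmetric monoidal bicategory is symmetric monoidally biequivalent to a \emph{quasistrict} one; see also \cite{Bartlett} and \cite[Section 3]{GJO}. As usual, we pass to such a replacement $\C$. It is a Gray monoid with 1-cells $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$ which have three properties. They satisfy the equations of a symmetry on the nose. They form a 2-natural transformation between 2-functors on the Gray tensor square of $\C$. Their interchangers with arbitrary 1-cells are identities.

The remaining interchangers need not be trivial, but they can be hidden if only 1-cells with one output are considered. Rectification of this kind is a familiar principle for operads \cite{BM}. We give a direct construction using the Yoneda lemma.

Call a composite of 1-cells $X\otimes\sigma_{Y,Z}\otimes W$ a \emph{shuffle}. Let $\mathcal G_n$ be the $n$-th Gray tensor power of $\C$ and $M_n:\mathcal G_n\to\C$ the multiplication 2-functor. By the three properties, all interchangers involving a shuffle are identities, and each permutation $\rho$ determines shuffles
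\[
\sigma_\rho:X_1\otimes\dots\otimes X_n\to X_{\rho1}\otimes\dots\otimes X_{\rho n}.
\]
These are 2-natural on $\mathcal G_n$, and they respect composition, block sums and block permutations. Recall also that the canonical 2-functor $\mathcal G_n\to\C^{\times n}$ is the identity on objects and a local equivalence \cite[Chapter 3]{Gurski}. The 1-cell $x_1\otimes\dots\otimes x_n$ is formed by applying the $x_r$ in a fixed order.

\begin{proposition}\label{prop:strict}
There is a symmetric strict monoidal 2-category $\cS$, whose objects are the finite lists of objects of $\C$ under concatenation, and there are equivalences
\[
\ev:\cS((A_1,\dots,A_n),(B))\to\C(A_1\otimes\dots\otimes A_n,B)
\]
with sections $h\mapsto\hat h$. They satisfy $\ev(\hat h(\psi_1,\dots,\psi_k))=h(\ev\,\psi_1\otimes\dots\otimes\ev\,\psi_k)$, and they take precomposition with a symmetry to precomposition with the corresponding shuffle.
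\end{proposition}

\begin{proof}
Consider the pseudonatural transformations
\[
\phi:\C(X_1,A_1)\times\dots\times\C(X_n,A_n)\to\C(X_1\otimes\dots\otimes X_n,B)
\]
between 2-functors $\mathcal G_n^{\mathrm{op}}\to\Cat$. Call $\phi$ \emph{normal} if its naturality isomorphism is the identity at each 1-cell which is a shuffle in one variable and the identity in the others. Let $\mathsf S(A_1,\dots,A_n;B)$ be the category of normal transformations and all modifications.

The source of $\phi$ is equivalent to the 2-functor represented by $(A_1,\dots,A_n)$. By the bicategorical Yoneda lemma, $\ev\,\phi=\phi(1,\dots,1)$ defines a fully faithful functor. For $h:A_1\otimes\dots\otimes A_n\to B$ put $\hat h(\vec x)=h(x_1\otimes\dots\otimes x_n)$, with naturality isomorphisms made of interchangers. It is normal, since interchangers involving a shuffle are identities, and $\ev\,\hat h=h$. So $\ev$ is an equivalence.

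Let $\phi$ have arity $k$ and $\psi_1,\dots,\psi_k$ arities $n_1,\dots,n_k$, with sum $n$. Define $\phi(\psi_1,\dots,\psi_k)$ as follows. Whisker the $\psi_j$ with the projections $\mathcal G_n\to\mathcal G_{n_j}$ and take their product. Then compose with $\phi$, whiskered with the Gray tensor product $\mathcal G_n\to\mathcal G_k$ of the $M_{n_j}$. This operation is functorial in modifications. It is strictly associative and unital, because composition of pseudonatural transformations into $\Cat$ and whiskering with 2-functors are so. It preserves normality, because tensoring a shuffle with objects gives a shuffle.

Let a permutation act by $(\phi\rho)(x_1,\dots,x_n)=\phi(x_{\rho1},\dots,x_{\rho n})\sigma_\rho$. Thus we whisker $\phi$ with a symmetry of the Gray tensor product and compose it with a 2-natural transformation. This preserves normality and defines an action. Equivariance of composition in the outer argument is the compatibility of $\sigma_\rho$ with block permutations.

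For equivariance in an inner argument, compare $\phi(\dots,\psi\rho,\dots)$ with the result of applying the corresponding block sum permutation to $\phi(\dots,\psi,\dots)$. The naturality isomorphisms of $\phi$ at the 1-cells $(1,\dots,\sigma_\rho,\dots,1)$ form an invertible modification between these transformations, natural in $\phi$ and $\psi$. By normality its components are identities. Hence the two transformations are equal, and so are the corresponding modifications.

Therefore $\mathsf S$ is a $\Cat$-enriched symmetric multicategory. Let $\cS$ be its usual symmetric monoidal envelope, with hom categories
\[
\cS((A_1,\dots,A_n),(B_1,\dots,B_k))=\coprod_{g}\ \prod_{j=1}^k\mathsf S((A_r)_{g(r)=j};B_j),
\]
where $g$ runs over all maps $\{1,\dots,n\}\to\{1,\dots,k\}$. The formulas for $\ev$ follow from the definitions.
\end{proof}

We define $\C_{pq}$ as the full sub-2-category of $\cS_{pq}$ on the objects whose underlying list has length one. This is the expected notion. Indeed, up to isomorphism all operations have the form $\hat o$, and $\ev$ takes a term in them to the corresponding composite in $\C$. Substituting terms into a 2-cell evaluates to whiskering it, conjugated by interchangers. So the cells of $\C_{pq}$ are given by the same data in $\C$ as in Section \ref{sec:2cat}, subject to the same axioms with interchangers inserted. For $p+q=1$ the objects are the pseudomonoids of \cite{DS}.

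\begin{lemma}\label{lem:tests}
For every object $\vec X$ of $\cS_{pq}$ there is a 1-cell $\iota:\vec X\to X$ in $\cS_{pq}$, with $X$ in $\C_{pq}$, which induces equivalences $\cS_{pq}(X,B)\to\cS_{pq}(\vec X,B)$ for all $B$ in $\C_{pq}$.
\end{lemma}

\begin{proof}
Let $X$ be the monoidal product in $\C$ of the entries of $\vec X$, and let $\iota=\hat 1_X$. By Proposition \ref{prop:strict}, precomposition with $\iota\otimes\dots\otimes\iota$ is an equivalence $\cS((X)^k,(B))\to\cS(\vec X^k,(B))$ for all $k$ and $B$. Choose operations on $X$ together with isomorphisms $o\dg\iota\cong\iota o$. By full faithfulness there are unique constraints on $X$ compatible with these isomorphisms, and they satisfy the axioms. So $\iota$ is a 1-cell of $\cS_{pq}$ with invertible structure 2-cells. The data and the axioms of cells $X\to B$ lie in the categories $\cS((X)^k,(B))$, which gives the claim.
\end{proof}

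Consequently, an object of $\C_{pq}$ is an Eilenberg--Moore object there if and only if it is one in $\cS_{pq}$. The notions introduced below involve only hom categories into $A$ and $A^t$, so $\ev$ identifies their meanings in $\C$ and in $\cS$. It is therefore enough to prove our results in the strict case. Note that $\cS$ is not claimed to be biequivalent to $\C$.

\section{$q$-oidal Eilenberg--Moore objects}\label{sec:q}

Let $(A,t,\mu,\eta)$ be a monad in a 2-category $\M$. An \emph{Eilenberg--Moore object} is a 1-cell $u:A^t\to A$ with an action $a:tu\to u$ such that, for each $X$, the functor $x\mapsto(ux,ax)$ is an equivalence from $\M(X,A^t)$ to the category of algebras of the monad $t(-)$ on $\M(X,A)$. Then $u$ has a left adjoint $f$, with counit $\epsilon$. We suppress the canonical isomorphism $uf\cong t$, so that $a=u\epsilon$ and $af=\mu$.

Let $\mathcal K$ be $\M_{01}$, or the 2-category of models and lax morphisms of some signature. Let $(A,t)$ be a monad in $\mathcal K$ with an Eilenberg--Moore object in $\M$, and suppose that $A^t$, $u$ and $a$ have been made into cells of $\mathcal K$. Structures on 1-cells transport uniquely along invertible 2-cells. Hence we have an Eilenberg--Moore object in $\mathcal K$ if and only if the following hold for each object $X$ of $\mathcal K$.
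\begin{enumerate}
\item[(U1)] For each $x:X\to A^t$ in $\M$, composition with $u$ is a bijection from the structures on $x$ to those structures on $ux$ for which $ax$ is a 2-cell of $\mathcal K$.
\item[(U2)] A 2-cell $\omega$ of $\M$ between 1-cells $X\to A^t$ of $\mathcal K$ belongs to $\mathcal K$ whenever $u\omega$ does.
\end{enumerate}

The next result is known; compare \cite{McCrudden,CLS}. We include the proof to show that no compatibility of $A^t$ with $\otimes$ is used.

\begin{proposition}\label{prop:q}
If a monad in $\M_{01}$ has an Eilenberg--Moore object in $\M$, then this underlies an Eilenberg--Moore object in $\M_{01}$, and the structure 2-cells of $u$ are invertible.
\end{proposition}

\begin{proof}
Let $\tau_w:tw\to w\dg t$ be the opmonoidal structure. For $t$-algebras $(y_r,c_r)$, the 2-cell $w(\vec c)\cdot\tau_w(\vec y)$ makes $w(\vec y)$ a $t$-algebra, since $\mu$ and $\eta$ are opmonoidal. The associator and the unitors are algebra morphisms, since $t$ is opmonoidal.

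Choose 1-cells $\bar o$ and algebra isomorphisms $\pi_o:u\bar o\to o\dg u$ for $o=m,e$. They induce algebra isomorphisms $\pi_w$ for all terms. Each constraint $\theta:w\to w'$ thus has a unique lift $\bar\theta$ with $\pi_{w'}\cdot u\bar\theta=\theta\dg u\cdot\pi_w$. The axioms hold because $u(-)$ is faithful. By construction $u$ and $a$ are opmonoidal.

Let $\chi$ be an opmonoidal structure on $ux$. Then $ax$ is opmonoidal if and only if each $\chi_o$ is an algebra morphism. This means that $\chi_o=\pi_o\dg x\cdot u\bar\chi_o$ for a unique $\bar\chi_o$. Faithfulness of $u(-)$ shows that $\bar\chi$ is an opmonoidal structure, and it gives (U2).
\end{proof}

\section{Tensor products of algebras}\label{sec:tensor}

Fix a signature and a monad $(A,t)$ in its 2-category of models and lax morphisms, with lax structure $\tau$. Assume that $A^t$ exists in $\M$. For a term $w$ in $k$ variables we consider 1-cells $x_r:X_r\to A^t$ and $z:X_1\otimes\dots\otimes X_k\to A^t$. Following \cite{Kock,AHLF}, a 2-cell $\beta:w(u\vec x)\to uz$ is called \emph{$w$-linear} if
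\begin{equation}\label{eq:lin}
\beta\cdot w(a\vec x)=az\cdot t\beta\cdot\tau_w(u\vec x).
\end{equation}
Such 2-cells form a set $\Lin_w(\vec x;z)$. In formulas we omit evident arguments.

\begin{lemma}\label{lem:lin}
\textup{(1)} Let $\beta\in\Lin_w(\vec x;z)$. If $\beta_r$ is $v_r$-linear with target $x_r$, then $\beta\cdot w(\vec\beta)$ is $w(\vec v)$-linear. If $h:z\to z'$ is a 2-cell, then $uh\cdot\beta$ is $w$-linear. If $\theta:w'\to w$ is a constraint, then $\beta\cdot\theta$ is $w'$-linear.

\textup{(2)} For 1-cells $y_r:X_r\to A$, the map $\beta\mapsto\beta\cdot w(\eta\vec y)$ is a bijection from $\Lin_w(f\vec y;z)$ to the set of all 2-cells $w(\vec y)\to uz$.
\end{lemma}

\begin{proof}
(1) The first claim follows from
\begin{align*}
\beta\cdot w(\vec\beta)\cdot w(\vec v\dg a)
&=\beta\cdot w\dg a\cdot w(t\vec\beta)\cdot w(\tau_{\vec v})\\
&=a\cdot t\beta\cdot\tau_w\cdot w(t\vec\beta)\cdot w(\tau_{\vec v})
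=a\cdot t(\beta\cdot w(\vec\beta))\cdot\tau_{w(\vec v)}.
\end{align*}
The second holds since $uh$ is an algebra morphism. For the third,
\[
\beta\cdot\theta\cdot w'\dg a=\beta\cdot w\dg a\cdot\theta\dg t=a\cdot t\beta\cdot\tau_w\cdot\theta\dg t=a\cdot t(\beta\cdot\theta)\cdot\tau_{w'}.
\]

(2) Since $\mu$ is a transformation, $\tau_w(\vec y)$ belongs to $\Lin_w(f\vec y;fw(\vec y))$. So for any $\gamma:w(\vec y)\to uz$, the 2-cell $\gamma^\sharp=a\cdot t\gamma\cdot\tau_w$ is $w$-linear. Since $\eta$ is a transformation, $\gamma^\sharp\cdot w\dg\eta=\gamma$. Conversely, if $\beta$ is $w$-linear, then
\[
(\beta\cdot w\dg\eta)^\sharp=a\cdot t\beta\cdot\tau_w\cdot w\dg{t\eta}=\beta\cdot w\dg\mu\cdot w\dg{t\eta}=\beta.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{tensor product} for a $k$-ary operation $o$ is a 1-cell $\bar o:(A^t)^k\to A^t$ with an $o$-linear 2-cell $\pi_o:o\dg u\to u\bar o$, such that $g\mapsto ug\cdot\pi_o(\vec x)$ is a bijection from the 2-cells $\bar o(\vec x)\to z$ to $\Lin_o(\vec x;z)$, for all $\vec x$ and $z$.
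\end{definition}

Transpose \eqref{eq:lin} along $f\dashv u$. Then the definition says that $\bar o$ is a coequalizer of \emph{Linton's pair}
\begin{equation}\label{eq:linton}
fo\dg a,\ \epsilon\cdot f\tau_o\ :\ fo\dg{tu}\rightrightarrows fo\dg u,
\end{equation}
preserved by precomposition with every $x_1\otimes\dots\otimes x_k$. By Lemma \ref{lem:lin}~(2), a nullary operation $e$ always has the tensor product $\bar e=fe$.

Assume from now on that all operations have tensor products. A term $w$ then determines a 1-cell $\bar w$ and, by \eqref{eq:extend}, a 2-cell $\pi_w:w\dg u\to u\bar w$. By Lemma \ref{lem:lin}~(1) it is $w$-linear, so we obtain maps
\[
\pi_w^*:\{\text{2-cells }\bar w(\vec x)\to z\}\longrightarrow\Lin_w(\vec x;z),\qquad g\mapsto ug\cdot\pi_w(\vec x).
\]
We call $w$ \emph{epic} if all of them are injective, and \emph{exact} if all of them are bijective. A constraint $\theta:w\to w'$ \emph{descends} if there is a 2-cell $\bar\theta:\bar w\to\bar w'$ with
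\begin{equation}\label{eq:descend}
u\bar\theta\cdot\pi_w=\pi_{w'}\cdot\theta\dg u.
\end{equation}
The right hand side is $w$-linear. Hence a constraint with exact source always descends.

Every $x:X\to A^t$ has its reflexive \emph{Beck coequalizer}
\[
P_1x\rightrightarrows P_0x\xrightarrow{\ \epsilon x\ }x,\qquad P_1=fufu,\quad P_0=fu.
\]
It is split if $x$ is free, that is, isomorphic to some $fy$.

\begin{lemma}\label{lem:beck}
\textup{(1)} The map $\pi_w^*$ is bijective if all $x_r$ are free. In particular, terms without variables are exact.

\textup{(2)} A term $w$ is exact if and only if $\bar w(P_1\vec x)\rightrightarrows\bar w(P_0\vec x)\to\bar w(\vec x)$ is a coequalizer for all $\vec x$. It is epic if and only if $\bar w(\epsilon\vec x)$ is an epimorphism for all $\vec x$.
\end{lemma}

\begin{proof}
(1) Call a 2-cell $\gamma:y\to ux$ \emph{free} if its transpose $fy\to x$ is invertible. Let $\gamma_r:y_r\to ux_r$ be free. By Lemma \ref{lem:lin}~(2), $\pi_w^*$ is bijective at $\vec x$ for all $z$ exactly when $\pi_w\cdot w(\vec\gamma)$ is free. For operations this holds by assumption. By \eqref{eq:extend} it follows for all terms by induction.

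(2) Under the bijections of Lemma \ref{lem:lin}~(2), the two maps
\[
\Lin_w(P_0\vec x;z)\rightrightarrows\Lin_w(P_1\vec x;z)
\]
send $\gamma:w(u\vec x)\to uz$ to the two sides of \eqref{eq:lin}. So their equalizer is $\Lin_w(\vec x;z)$. Both claims now follow from (1) and the naturality of $\pi_w^*$.
\end{proof}

We specialize to $\Sigma_p$. For a 1-cell $y$ into $A^t$, the functors $\bar m_i(y,-)$ and $\bar m_i(-,y)$ between hom categories will be called \emph{translations} of index $i$. A composite $T_1\cdots T_r$ of translations is \emph{ascending} if the indices weakly increase from the outermost factor $T_1$ to $T_r$. We consider three conditions.
\begin{enumerate}
\item[(E)] Every ascending composite of at most three translations takes each $\epsilon x$ to an epimorphism.
\item[(D)] Each $\alpha_i$ descends to an invertible 2-cell, and $\zeta_{m_i,m_j}$ descends for all $i<j\le p$.
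\item[(C)] Every ascending composite of at most two translations preserves the Beck coequalizers.
\end{enumerate}
For $p=1$ and $\M=\Cat$, conditions of type (C) occur in \cite{Guitart,Seal}.

\begin{lemma}\label{lem:conditions}
\textup{(1)} If \textup{(E)} holds, then the sources of all constraints and axioms of $\Sigma_p$ are epic.

\textup{(2)} If \textup{(D)} holds, then all constraints of $\Sigma_p$ descend.

\textup{(3)} \textup{(C)} implies \textup{(D)}.
\end{lemma}

\begin{proof}
If $w$ is ascending of height at most $r$, then in each of its variables $\bar w$ is an ascending composite of at most $r$ translations, up to precomposition with a symmetry. Moreover, $\bar w(\epsilon\vec x)$ is a composite of 2-cells which apply $\epsilon$ in one variable at a time. So (1) follows from Lemmas \ref{lem:sig} and \ref{lem:beck}.

For the other parts we use the $3\times3$ lemma \cite[A1.2.11]{Elephant} in the following form. Let $(F_{mn})_{m,n\in\{0,1\}}$ be a reflexive pair of reflexive pairs, whose rows have coequalizers $F_{1n}\rightrightarrows F_{0n}\to G_n$. Then $G_0\to Z$ is a coequalizer of $G_1\rightrightarrows G_0$ if and only if $F_{00}\to Z$ is a coequalizer of the diagonal $F_{11}\rightrightarrows F_{00}$.

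(2) The inverse of $\bar\alpha_i$ is a descent of $\alpha_i^{-1}$. We show that the constraints not mentioned in (D) have exact sources. The inverse unitors start at a variable, which is exact by the definition of $A^t$. The interchanges involving a unit have no variables. For $\lambda_i$ put $F_{mn}=\bar m_i(P_m\bar e_i,P_nx)$. Since $\bar e_i$ is free, the rows have split coequalizers $\bar m_i(\bar e_i,P_nx)$. Since $m_i$ is exact, the diagonal has coequalizer $\bar m_i(\bar e_i,x)$. Thus $\bar m_i(\bar e_i,-)$ preserves Beck coequalizers, and the source of $\lambda_i$ is exact by Lemma \ref{lem:beck}. The case of $\varrho_i$ is symmetric.

(3) Let $w$ be ascending of height at most two. By (C), $\bar w$ preserves Beck coequalizers in each variable. By repeated use of the $3\times3$ lemma it preserves them jointly, so $w$ is exact. Hence all constraints descend. The descents of $\alpha_i$ and $\alpha_i^{-1}$ are mutually inverse, because their sources are epic.
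\end{proof}

\section{$p$-oidal Eilenberg--Moore objects}\label{sec:p}

The first result of this section holds for any signature, in the setting of Section \ref{sec:tensor}.

\begin{proposition}\label{prop:p}
Suppose that all operations have tensor products, that all constraints descend, and that the sources of all constraints and axioms are epic. Then the $\bar o$ and $\bar\theta$ make $A^t$ a model, and $(u,\pi)$ with the action $a$ is an Eilenberg--Moore object in the 2-category of models and lax morphisms.
\end{proposition}

\begin{proof}
Equation \eqref{eq:descend} is \eqref{eq:lax} for $(u,\pi)$, so it extends to derived constraints. If $\Theta=\Theta'$ is an axiom with source $w$ and target $w'$, then
\[
\pi_w^*(\bar\Theta)=\pi_{w'}\cdot\Theta\dg u=\pi_{w'}\cdot\Theta'\dg u=\pi_w^*(\bar\Theta').
\]
Hence $\bar\Theta=\bar\Theta'$. So $A^t$ is a model and $(u,\pi)$ is a lax morphism. The $o$-linearity of the $\pi_o$ says that $a$ is a transformation.

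Let $X$ be a model, $x:X\to A^t$ a 1-cell, and $\chi$ a lax structure on $ux$. Then $ax$ is a transformation if and only if $\chi_o\in\Lin_o(x,\dots,x;xo)$ for all $o$. In this case $\chi_o=\pi_o^*(\bar\chi_o)$ for unique 2-cells $\bar\chi_o:\bar o\dg x\to xo$. By \eqref{eq:extend} and the interchange law, $\chi_w=\pi_w^*(\bar\chi_w)$ for all terms. For a constraint $\theta:w\to w'$ we get
\[
\pi_w^*(x\theta\cdot\bar\chi_w)=ux\theta\cdot\chi_w=\chi_{w'}\cdot\theta\dg{ux}
=u\bar\chi_{w'}\cdot\pi_{w'}\cdot\theta\dg{ux}=\pi_w^*(\bar\chi_{w'}\cdot\bar\theta\dg x).
\]
As $w$ is epic, $\bar\chi$ is a lax structure. This proves (U1). For (U2), note that $\pi_o^*$ takes the two sides of the transformation condition for $\omega$ to those for $u\omega$.
\end{proof}

\begin{definition}\label{def:lifts}
A $(p,q)$-oidal monad \emph{lifts} if it has an Eilenberg--Moore object in $\M_{pq}$ which is preserved by the forgetful 2-functors $\M_{pq}\to\M_S$ for all $S\subseteq\{1,\dots,p\}$, including $S=\emptyset$. It lifts \emph{via tensor products} if, moreover, its first $p$ multiplications and the corresponding structure 2-cells of $u$ are tensor products for $m_1,\dots,m_p$.
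\end{definition}

\begin{proposition}\label{prop:glue}
A $(p,0)$-oidal monad lifts if its image in $\M_S$ lifts whenever $|S|\le3$.
\end{proposition}

\begin{proof}
Fix $(A^t,u,a)$ in $\M$. An \emph{$S$-lift} will mean a $\Sigma_S$-model structure on $A^t$ and a lax structure on $u$ which give an Eilenberg--Moore object in $\M_{S'}$ for all $S'\subseteq S$. No axiom equates 1-cells. So model structures can be transported along equivalences, and operations can be replaced by isomorphic 1-cells. The hypothesis therefore provides an $S$-lift whenever $|S|\le3$.

Given two $S$-lifts, (U1) equips the identity 1-cell of $A^t$ with a unique lax structure, from the first to the second, which commutes with $u$. By uniqueness it is inverse to the one in the opposite direction, so its structure 2-cells are invertible.

Fix an $\{i\}$-lift for each $i$. Replacing operations by isomorphic ones, we may assume that each $S$-lift restricts to the fixed ones. Two $S$-lifts with this property are equal. Indeed, the comparison between them has identity structure 2-cells, by uniqueness for singletons, and then \eqref{eq:lax} says that their constraints agree.

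Hence the lifts for $|S|\le3$ agree on intersections. Every axiom involves at most three indices, so they are the restrictions of one $\Sigma_p$-model structure on $A^t$ and one lax structure on $u$. Finally, let $S$ be arbitrary. A lax structure for $\Sigma_S$ is a family of lax structures indexed by $i\in S$, subject to conditions which involve two indices each. The transformation condition involves one index at a time. So (U1) and (U2) for $S$ follow from the same properties for its subsets with at most two elements.
\end{proof}

\section{$(p+q)$-oidal Eilenberg--Moore objects}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\M$ be a symmetric monoidal bicategory, and let $(A,t)$ be a $(p,q)$-oidal monad which has an Eilenberg--Moore object $A^t$ in $\M$.

\textup{(1)} $(A,t)$ lifts if and only if its image in $\M_S$ lifts for each $S\subseteq\{1,\dots,p\}$ with at most three elements.

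\textup{(2)} Suppose that $m_1,\dots,m_p$ have tensor products and that \textup{(E)} holds. Then $(A,t)$ lifts via these tensor products if and only if \textup{(D)} holds. In particular, it does so if \textup{(C)} holds.

\textup{(3)} If $(A,t)$ lifts, then $f:A\to A^t$ preserves the first $p$ pseudomonoid structures and $u:A^t\to A$ preserves the last $q$, up to coherent isomorphism.
\end{theorem}

\begin{proof}
By Section \ref{sec:bicat} we may assume that $\M$ is symmetric strict monoidal. Apply Proposition \ref{prop:q} successively to $\M_{p0},\M_{p1},\dots,\M_{p,q-1}$. This shows that every Eilenberg--Moore object of $(A,t)$ in $\M_{p0}$ underlies one in $\M_{pq}$, in which the opmonoidal structures of $u$ are invertible. It is thus enough to prove (1) and (2) for $q=0$.

(1) One implication holds by definition, and the other is Proposition \ref{prop:glue}.

(2) If $(A,t)$ lifts via the tensor products, then \eqref{eq:lax} for $u$ gives (D). Conversely, assume (D). By Lemma \ref{lem:conditions}, Proposition \ref{prop:p} applies to $\Sigma_p$ and to each $\Sigma_S$. Descents are unique, so the resulting structures are restrictions of one another. The last claim is Lemma \ref{lem:conditions}~(3).

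(3) The claim on $u$ was shown above. The adjunction $f\dashv u$ lies in $\M_{p0}$, so the monoidal structures of $f$ are invertible by doctrinal adjunction \cite{Kelly}.
\end{proof}

The next corollary involves only the object $A$ and its first $p$ products.

\begin{corollary}\label{cor:refl}
In the setting of Theorem \ref{thm:main}, suppose that all categories $\M(X,A)$ have reflexive coequalizers. Suppose that these are preserved by precomposition, by $t(-)$, and by the functors $m_i(y,-)$ and $m_i(-,y)$ for $i\le p$. Then $(A,t)$ lifts via tensor products.
\end{corollary}

\begin{proof}
Since $t(-)$ preserves reflexive coequalizers, these exist in $\M(X,A^t)$, and $u(-)$ preserves and reflects them. So they are preserved by precomposition, and \eqref{eq:linton} provides tensor products. The translation $\bar m_i(y,-)$ is a pointwise coequalizer of the functors $fm_i(tuy,tu-)$ and $fm_i(uy,u-)$. Both preserve reflexive coequalizers, hence so does the translation. The same holds for $\bar m_i(-,y)$. This gives (C) and (E).
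\end{proof}

\begin{example}
Let $\mathcal V$ be a complete symmetric monoidal closed category and $\M$ the 2-category of $\mathcal V$-categories with their tensor product. Corollary \ref{cor:refl} applies whenever $A$ has conical reflexive coequalizers, preserved by $t$ and by $m_1,\dots,m_p$ in each variable. For $\mathcal V=\mathsf{Set}$ this gives \cite[Theorem 9.1]{AHLF}.

In general this case is outside the scope of \cite{Bohm}. Take $\mathbb R$-linear categories, let $A$ consist of the finite dimensional vector spaces, and let $t=\mathbb C\otimes_{\mathbb R}-$. Then $(A\otimes A)^{t\otimes t}$ is equivalent to the category of finite dimensional modules over $\mathbb C\otimes_{\mathbb R}\mathbb C\cong\mathbb C\times\mathbb C$. The image of $A^t\otimes A^t$ contains only the free modules.
\end{example}

\begin{example}
Assume (i)--(iii) of the Introduction. By (ii), $A^t\otimes A^t$ is the Eilenberg--Moore object of $t\otimes t$. So by (iii), Linton's coequalizer for the opmorphism $m_i$ is a tensor product. Any composite of translations has the form $x\mapsto g(y\otimes x\otimes y')$. Tensoring the Beck coequalizer of $x$ with $y$ and $y'$ gives a precomposite of the Beck coequalizer for a monad $1\otimes t\otimes1$. The latter is Linton's coequalizer for an identity opmorphism. By (iii), it remains a coequalizer after the precomposition and after applying $g$. Thus (C) and (E) hold, and we recover the liftings of \cite[Section 8]{Bohm}.
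\end{example}

\begin{remark}\label{rem:double}
The double functor $\mathbf K$ of \cite{Bohm} is a right adjoint, for horizontal transformations, of the inclusion $\mathbf I$ of the double category of squares into that of monads \cite[Remark 8.2]{Bohm}. The existence of such an adjoint implies (iii).

Indeed, let $g:(A,t)\to(B,s)$ be an opmorphism. Squares from $\mathbf I(1_X)$ to $g$ are 2-cells $gu^tx\to u^sz$ satisfying the analogue of \eqref{eq:lin}. So the counit exhibits $\mathbf Kg$ as Linton's coequalizer, preserved by precomposition. Now let $k:B^s\to C$ be any 1-cell. Linton's pair for the composite of $g$, $f^s:(B,s)\to(B^s,1)$ and $\mathbf Ik$ is the image under $k$ of that for $g$. The counit respects vertical composition, so $k$ preserves the coequalizer. In particular, no such double functor exists for $\Cat$.
\end{remark}

\section{Necessity of the conditions}\label{sec:sharp}

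In this section $\M=\Cat$. Linearity of natural transformations is then a pointwise condition. So tensor products and epic terms can be tested on individual algebras.

\begin{theorem}\label{thm:converse}
Let $(A,t)$ be a $(p,q)$-oidal monad on a category with a terminal object.

\textup{(1)} If $(A,t)$ lifts, then it lifts via tensor products.

\textup{(2)} If $p=1$, then $(A,t)$ lifts if and only if $m_1$ has a tensor product and \textup{(E)} and \textup{(D)} hold.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and Definition \ref{def:lifts}, it suffices to consider an Eilenberg--Moore object $(A^t,\bar m,\bar e)$ in $\Cat_{10}$, with monoidal structure $\pi$ on $u$. We must show that $\pi_m$ is a tensor product and that (E) holds. By doctrinal adjunction, $\pi_e$ exhibits $\bar e$ as the free algebra on $e$.

Let $W$ be the free monoid on letters $\mathsf a,\mathsf b,\mathsf c$, seen as a discrete monoidal category. Suppose that we are given algebras $F(v)$ for the nonempty words $v$, and bilinear maps $m(uF(v),uF(v'))\to uF(vv')$ which are associative. Extend them to the empty word by $F(\emptyset)=\bar e$, with unit $\pi_e$ and multiplications $u\bar\lambda\cdot\pi_m$ and $u\bar\varrho\cdot\pi_m$.

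We claim that this is a monoidal structure on $uF$. The unit laws hold since $u$ is monoidal. A multilinear map with an argument $\bar e$ is determined by its restriction along $\pi_e$ in that argument. To see this, precompose it with the split epimorphisms $u\epsilon$ in the other arguments and use Lemma \ref{lem:lin}~(2). After this restriction, the associativity conditions involving the empty word follow from the naturality and coherence of the unitors of $A$. This proves the claim. By (U1), the structure comes from a unique monoidal structure on $F:W\to A^t$.

Let $\beta$ be a bilinear map from $(x,y)$ to $z$. Put $F(\mathsf a)=x$, $F(\mathsf b)=y$, $F(\mathsf{ab})=z$, and take the terminal algebra for all other nonempty words. Use $\beta$ as the multiplication at $(\mathsf a,\mathsf b)$. The monoidal structure on $F$ contains some $g:\bar m(x,y)\to z$ with $ug\cdot\pi_m=\beta$. Conversely, any such $g$ defines, together with the unitors, a monoidal structure on $F$ over that on $uF$. So $g$ is unique, and $\pi_m$ is a tensor product.

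Next let $w=m(m,1)$, and let $g,g':\bar w(x,y,y')\to z$ satisfy $\pi_w^*(g)=\pi_w^*(g')$. Give $F$ the values
\[
x,\quad y,\quad y',\quad\bar m(x,y),\quad\bar m(y,y'),\quad z
\]
at $\mathsf a,\mathsf b,\mathsf c,\mathsf{ab},\mathsf{bc},\mathsf{abc}$, and the terminal algebra at all other nonempty words. As multiplications use $\pi_m$ at $(\mathsf a,\mathsf b)$ and $(\mathsf b,\mathsf c)$, use $ug\cdot\pi_m$ at $(\mathsf{ab},\mathsf c)$, and use $u(g'\cdot\bar\alpha^{-1})\cdot\pi_m$ at $(\mathsf a,\mathsf{bc})$. The only nontrivial associativity condition is $\pi_w^*(g)=\pi_w^*(g')$. By the previous paragraph, the corresponding structure maps of $F$ are two identities, $g$ and $g'\cdot\bar\alpha^{-1}$. Their associativity says that $g=g'$. Hence $w$ is epic.

By Lemma \ref{lem:beck}, $\bar m(\bar m(\epsilon y,\epsilon x),\epsilon y')$ is an epimorphism, and so is its last factor $\bar m(\bar m(y,\epsilon x),y')$. By means of $\bar\alpha$, $\bar\lambda$ and $\bar\varrho$, every composite of translations is isomorphic to some $\bar m(\bar m(y,-),y')$. This proves (E).
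\end{proof}

Our counterexamples come from one construction. A \emph{cube} consists of
\begin{itemize}
\item categories $\D_S$ for $S\subseteq\{1,2,3\}$, each with exactly one zero object $0$;
\item functors $B_i:\D_S\to\D_{S\cup\{i\}}$ for $i\notin S$, preserving $0$;
\item natural transformations $s_{ij}:B_iB_j\to B_jB_i$ on $\D_S$, for $i<j$ not in $S$, such that
\begin{equation}\label{eq:YB}
s_{23}B_1\cdot B_2s_{13}\cdot s_{12}B_3=B_3s_{12}\cdot s_{13}B_2\cdot B_1s_{23};
\end{equation}
\item a monad $T$ on $\D_\emptyset$ with $T0=0$, and right actions $B_iT\to B_i$ on the three functors out of $\D_\emptyset$, respected by the $s_{ij}$.
\end{itemize}
Put $\D=\prod_S\D_S$. Regard $B_i$ as an endofunctor of $\D$, whose components at the sets not containing $i$ are $0$. Then every word in the $B_i$ with a repeated letter is the zero functor. Extend $T$ to $\D$ by the identity monads on the other factors.

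Let $N$ be the free commutative monoid on $b_1,b_2,b_3$, with unit $E$, seen as a discrete category. On $A=N\sqcup\D$ define products $\otimes_i$ as follows. On $N$ they are the multiplication. For $X$ in $\D$ put
\[
X\otimes_iE=X=E\otimes_iX,\qquad X\otimes_ib_i=B_iX.
\]
All other products involving an object of $\D$ are $0$. Since $B_iB_i=0$, each $\otimes_i$ is strictly associative with unit $E$.

\begin{lemma}\label{lem:cube}
These products make $A$ a 3-oidal category, in which $\zeta_{m_i,m_j}$ at $(X,b_j,b_i,E)$ is $s_{ij}X$. The monad $t=1_N\sqcup T$ is $(3,0)$-oidal.
\end{lemma}

\begin{proof}
Evaluate a term at objects of $A$. If all of them lie in $N$, then the value is their product. If at least two lie in $\D$, then it is $0$. In these cases we let all constraints be identities.

Suppose that exactly one argument $X$ lies in $\D$, and disregard the arguments equal to $E$. Unless the remaining ones are distinct generators $b_i$, every term has value $0$. Otherwise, call a term \emph{live} if each of these $b_i$ lies to the right of $X$, and the smallest subterm containing both is an $\otimes_i$-product. A live term has as its value a word in distinct letters $B_i$, applied to $X$. All other terms have value $0$.

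Suppose that both sides of the interchange
\[
(x_1\otimes_jx_2)\otimes_i(x_3\otimes_jx_4)\to(x_1\otimes_ix_3)\otimes_j(x_2\otimes_ix_4)
\]
are live. Then their words agree, except at $(X,b_j,b_i,E)$, where they are $B_iB_j$ and $B_jB_i$. We take the identity and $s_{ij}X$, respectively. If either side has value $0$, we take the zero morphism. All other constraints are identities.

Consider two variables, and the index of the product in which they meet. Along a constraint, either this index and their order stay the same, or the index strictly increases. So if a derived constraint has live source and target, then all intermediate terms are live, and it is a composite of whiskered $s_{ij}$. Between two words in distinct letters there is at most one such composite, except from $B_1B_2B_3$ to $B_3B_2B_1$, where the two composites agree by \eqref{eq:YB}. If the source or the target is not live, then it has value $0$. Thus all axioms hold.

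Let the lax structure of $t$ be the action $B_iTX\to B_iX=TB_iX$ at $(X,b_i)$, and the identity in all other cases. The only nontrivial instances of \eqref{eq:lax} say that the $s_{ij}$ respect the actions. The action laws say that $\mu$ and $\eta$ are transformations.
\end{proof}

Here $A^t=N\sqcup\D^T$. For a $T$-algebra $M$ in $\D_\emptyset$, let $\bar B_iM$ be the coequalizer of the two morphisms $B_iTM\rightrightarrows B_iM$ given by the two actions, assuming that it exists. On the other factors put $\bar B_i=B_i$. By \eqref{eq:linton}, tensor products exist and are obtained from the $\bar B_i$ by the same recipe as $\otimes_i$ from the $B_i$. A composite of translations acts on $\D^T$ as the zero functor or as a word in the $\bar B_i$. On $N$ and on the factors $\D_S$ with $S\neq\emptyset$, the Beck coequalizers consist of identities. So (C) and (E) only have to be tested for words applied to $\D_\emptyset^T$.

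In both examples below, $\D_\emptyset$ is the category of torsion-free abelian groups and $T=\mathbb Z[x]\otimes-$. The inclusion $J:\D_\emptyset\to\Ab$ carries the action which evaluates at $x=0$. Thus the algebras are the $\mathbb Z[x]$-modules $M$ without additive torsion, and $\bar JM=M/xM$. This functor preserves Beck coequalizers. Let $M_0$ be $\mathbb Z$ with $x$ acting as $2$, so that $\bar JM_0=\mathbb Z/2$.

\begin{example}\label{ex:triple}
\emph{There is a $(3,0)$-oidal monad which satisfies \textup{(C)} and lifts for each pair of its structures, but does not lift.}

Let $\D_{\{2\}}$ be the zero category, and let $\D_S=\Ab$ for all other $S\ne\emptyset$. On $\D_\emptyset$ put $B_1=B_3=J$. All functors between copies of $\Ab$ are identities, except that $B_1:\D_{\{2,3\}}\to\D_{\{1,2,3\}}$ is the torsion subgroup functor $G$. On $\D_{\{3\}}$ let $s_{12}:G\to1$ be the inclusion. Let $s_{13}$ on $\D_\emptyset$ and $s_{23}$ on $\D_{\{1\}}$ be identities. The other three faces contain $\D_{\{2\}}$ and are zero. Equation \eqref{eq:YB} holds, since its source is $GJ=0$.

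A word in at most two of the $\bar B_i$ acts on $\D_\emptyset^T$ as the identity, as $\bar J$, or as zero. So (C) holds, and (E) holds for each pair of indices. By Theorem \ref{thm:main}, each pair lifts. The descended transformations $\bar s_{ij}$ have the same description as the $s_{ij}$, with $\bar J$ in place of $J$.

Suppose that the monad lifts. As in the proof of Proposition \ref{prop:glue}, we may assume that the lift restricts to these lifts of the pairs. Take the axiom \eqref{eq:lax} for the lax morphism $\bar m_3$ and the constraint $\bar\zeta_{m_1,m_2}$, and evaluate it at $(M_0,b_3,b_2,E,b_1,E,E,E)$. It becomes \eqref{eq:YB} for the $\bar s_{ij}$ at $M_0$. The left hand side is the inclusion $G(\mathbb Z/2)\to\mathbb Z/2$, which is the identity. The right hand side factors through $0$. This is a contradiction.

Hence \emph{three} is optimal both in Theorem \ref{thm:main}~(1) and in (E), and (E) cannot be omitted from Theorem \ref{thm:main}~(2).
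\end{example}

\begin{example}
\emph{There is a $(2,0)$-oidal monad which satisfies \textup{(E)} and lifts for each of its two structures, but does not lift.}

Let $\D_S$ be zero if $3\in S$, and forget the third product. Put $\D_{\{1\}}=\D_{\{2\}}=\D_{\{1,2\}}=\Ab$, and $B_1=B_2=J$ on $\D_\emptyset$. Let $B_2$ be the identity on $\D_{\{1\}}$. On $\D_{\{2\}}$ let $B_1$ be the quotient $Q$ by the torsion subgroup. Let $s_{12}:QJ\to J$ be the canonical isomorphism.

Each structure lifts via its tensor product, and (E) holds because $\bar J$ and $Q$ preserve surjections. By the uniqueness of these lifts, a lift of the pair would give a descent of the interchange. At $M_0$ this would be a morphism $Q(\mathbb Z/2)=0\to\mathbb Z/2$ commuting with the projections from $\mathbb Z$, which is impossible. So (D) cannot be omitted either.

Finally, replace $\D_{\{1\}}$ by the zero category. Then $s_{12}$ has target $0$, so (D) and (E) hold and the monad lifts. But $Q\bar J$ does not preserve the Beck coequalizer of $M_0$, since the image pair has coequalizer $\mathbb Z/2$. Thus Theorem \ref{thm:main} also covers monads for which (C) fails.
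\end{example}

\end{document}
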